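\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cc}{\leftrightarrow}
\newcommand{\ul}{\underline}

\begin{document}

\title[The knots $4_1$ and $5_1$, by hand]{Unknotting number and connected sums: The knots $4_1$ and $5_1$, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of the theorems of Brittenham and Hermiller that $4_1\#9_{10}$, $5_1\#8_2$ and $3_1\#10_6$, suitably mirrored, can each be unknotted with three crossing changes. All three follow from one lemma, which comes from the braid relation and a reflection of the tetrahedron.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{unknotting number} $u(K)$ of a knot $K\subset S^3$ is the least number of crossing changes that turn $K$ into the unknot, with isotopy allowed between changes. Unknotting two summands separately shows that $u(K\#K')\le u(K)+u(K')$, and the question of whether equality always holds goes back to Wendt \cite{wendt}. Brittenham and Hermiller showed that it does not, using the knot $7_1$ and its mirror image \cite{bh25}. In \cite{bh26} they called $K$ and $K'$ \emph{symbionts} when the inequality is strict, and found symbionts for $4_1$ and $5_1$, together with a candidate for $3_1$. We reprove the three theorems of that paper. Below, $\sigma(K)$ denotes the signature.

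\begin{theorem}\label{thm:four}
We have $u(4_1)=1$ and $u(9_{10})=3$, while $u(4_1\#9_{10})\le3$ for either mirroring of $9_{10}$.
\end{theorem}

\begin{theorem}\label{thm:five}
We have $u(5_1)=u(8_2)=2$. If the summands are mirrored so that $\sigma(5_1\#8_2)=0$, then $u(5_1\#8_2)\le3$.
\end{theorem}

\begin{theorem}\label{thm:three}
We have $u(3_1)=1$ and $u(10_6)\in\{2,3\}$. If the summands are mirrored so that $|\sigma(3_1\#10_6)|=2$, then $u(3_1\#10_6)\le3$.
\end{theorem}

The proofs in \cite{bh26} exhibit $15$-crossing diagrams found by a random search. They use SnapPy to identify the intermediate knots and to show that different diagrams represent the same knot. Dai, Hayman, Juh\'asz and Morellato \cite{dhjm} found another sequence for $4_1\#9_{10}$ by machine learning. Dranowski, Kabkov and Tubbenhauer extended Theorem~\ref{thm:four} to infinite families, with diagram certificates checked by scripts \cite{dkt1}. They also extended Theorem~\ref{thm:three} to a family containing symbionts for the trefoil, verifying the isotopies by comparing triangulations \cite{dkt2}. For the earlier example $7_1\#\overline{7_1}$, Wang and Zhang \cite{wz} gave a direct verification in pictures.

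Here we write knots as closed $3$-braids with rational exponents. Each of the three upper bounds then becomes a calculation of at most eight lines with small fractions, in which the second crossing change is supplied by the same statement, Lemma~\ref{lem:key}. For the lower bounds on the summands we use, as \cite{bh26} does, the signature and Owens' theorem that $u(9_{10})=3$ \cite{owens}.

The unknotting sequences themselves are due to Brittenham and Hermiller. Ours were obtained by rewriting their Dowker--Thistlethwaite codes, although the proofs do not depend on this. The notation is a tangle version of surgery on minimally twisted chain links (compare Baker \cite{baker}). In the double branched cover, move \eqref{eq:blow} below is a blow-down, and move \eqref{eq:five} is a symmetry of the five-chain link described by Martelli, Petronio and Roukema \cite[Section~1.2]{mpr}. We prove both directly. Describing links by graphs labelled with fractions follows Conway \cite{conway} and Goldman and Kauffman \cite{gk}.

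Section~\ref{sec:moves} sets up the moves and Section~\ref{sec:proofs} proves the theorems. In Section~\ref{sec:further} we observe that two of the calculations have a free parameter.

\section{Braids with rational exponents}\label{sec:moves}

We identify a rational tangle with its fraction, so that an integer $m$ is a horizontal row of $m$ half-twists. The numerator closure of a tangle $T$ is written $N(T)$. Inside $N(\ )$, the sign $+$ denotes tangle sum, and $x-y$ means $x+(-y)$. We use the following standard facts \cite{conway,kl,es}.
\begin{itemize}
\item A rational tangle is unchanged by a half-turn about any of the three coordinate axes. A quarter-turn in the plane takes $x$ to $-1/x$.
\item Placing an integer tangle $m$ on either side of $x$ gives the rational tangle $x+m$. In particular, $x$ and $x+2$ differ by one crossing change.
\item For fractions in lowest terms, $N(\frac pq+\frac rs)$ is a two-bridge link of determinant $|ps+qr|$. It is the unknot when this number is $1$.
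\end{itemize}

Draw three horizontal strands. For $i\in\{1,2\}$ and $x\in\mathbb Q$, let $\sigma_i^x$ be the result of inserting the tangle $x$ into strands $i$ and $i+1$. For integer $x$ this is the usual braid. Let $\Delta=\sigma_1\sigma_2\sigma_1$ be the half twist. Sliding a tangle through $\Delta$ turns it over, so
\[
\Delta\sigma_1^x=\sigma_2^x\Delta\qquad\text{and}\qquad\Delta\sigma_2^x=\sigma_1^x\Delta .
\]
For $n+k$ even, define
\[
[x_1,\dots,x_n]_k=\text{the closure of }\ \sigma_1^{x_1}\sigma_2^{x_2}\sigma_1^{x_3}\cdots\,\Delta^k,
\]
where the subscripts alternate. We write $L=L'$ for isotopic links, and $L\cc L'$ for links related by one crossing change. Thus altering one entry of a bracket by $\pm2$ is a move $\cc$.

\begin{lemma}\label{lem:braid}
The entries of a bracket may be permuted cyclically. For $\varepsilon=\pm1$,
\begin{align}
[\dots,x,\varepsilon,y,\dots]_k&=[\dots,x-\varepsilon,y-\varepsilon,\dots]_{k+\varepsilon},\label{eq:blow}\\
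[\dots,x,-2,y,\dots]_k&=[\dots,x+1,2,y+1,\dots]_{k-2},\label{eq:two}\\
[\dots,x,y,\dots]_k&\cc[\dots,x+2,y+2,\dots]_{k-2}.\label{eq:change}
\end{align}
\end{lemma}

\begin{proof}
Carry $\sigma_1^{x_1}$ around the closure and slide it through $\Delta^k$. Since $n+k$ is even, the subscripts still alternate. Conjugating by $\Delta$ now gives $[x_2,\dots,x_n,x_1]_k$.

For \eqref{eq:blow}, the relation $\sigma_2^\varepsilon=\sigma_1^{-\varepsilon}\Delta^\varepsilon\sigma_1^{-\varepsilon}$ gives
$\sigma_1^x\sigma_2^\varepsilon\sigma_1^y=\sigma_1^{x-\varepsilon}\sigma_2^{y-\varepsilon}\Delta^\varepsilon$,
and we slide $\Delta^\varepsilon$ to the end of the word. The other two moves follow from \eqref{eq:blow}. Showing only the affected entries,
\begin{align*}
[x,-2,y]_k&=[x+1,1,-1,y]_{k-1}=[x+1,2,y+1]_{k-2},\\
[x,y]_k&=[x+1,1,y+1]_{k-1}\\
&\cc[x+1,-1,y+1]_{k-1}=[x+2,y+2]_{k-2}.\qedhere
\end{align*}
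\end{proof}

From now on we permute entries cyclically without comment. In the next lemma, all numbers that we divide by are assumed to be nonzero.

\begin{lemma}\label{lem:wheel}
For an integer $m$,
\begin{align}
[x,y,m,0]_0&=N(x+m)\#N(y),\label{eq:sum}\\
[x,y,z,w]_0&=[x,y',z,w']_0\quad\text{if }\ \tfrac1{y'}=\tfrac1y+m,\ \ \tfrac1{w'}=\tfrac1w-m.\label{eq:shift}
\end{align}
If $1/x$ or $1/z$ is an integer, and $A=1/x+1/z$, then
\begin{equation}\label{eq:close}
[x,y,z,w]_0=N\big(\tfrac1A-\tfrac1y-\tfrac1w\big).
\end{equation}
Finally,
\begin{equation}\label{eq:five}
[a,b,c,d,e]_{-1}=\big[-\tfrac1b,\,-\tfrac1a,\,c-1,\,\tfrac{d}{1-d},\,e-1\big]_1 .
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:sum} is the closure of $\sigma_1^{x+m}\sigma_2^y$, which is visibly the stated connected sum.

For the rest we use checkerboard graphs. A graph in $S^2$ with edges labelled by fractions determines a link by the usual medial construction. On an edge labelled $c$ we place the tangle $c$, with the ends of the edge in the regions above and below the tangle. Parallel edges then correspond to a tangle sum. Reflecting the graph does not change the link, since it amounts to turning the diagram over, and this preserves each rational tangle.

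In the diagram of $[x_1,\dots,x_{2j}]_0$, shade the region $h$ above the first strand and the regions $v_1,\dots,v_j$ between the second and third strands. The resulting graph is a wheel with hub $h$ (Figure~\ref{fig:wheels}). The spoke $hv_i$ has label $x_{2i-1}$. The rim edge $v_iv_{i+1}$ has label $-1/x_{2i}$, because the shaded regions lie to the left and right of that tangle.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[font=\small,
 v/.style={circle,draw,inner sep=1pt,minimum size=17pt},
 l/.style={fill=white,inner sep=1.5pt}]
\node[v] (h) at (0,0) {$h$};
\node[v] (a) at (0,1.7) {$v_1$};
\node[v] (b) at (0,-1.7) {$v_2$};
\draw (h)--node[l]{$x$}(a);
\draw (h)--node[l]{$z$}(b);
\draw (a) to[out=0,in=0] node[l]{$-1/y$} (b);
\draw (b) to[out=180,in=180] node[l]{$-1/w$} (a);
\begin{scope}[xshift=6cm,yshift=-.6cm]
\node[v] (H) at (0,0) {$h$};
\node[v] (A) at (90:2.3) {$v_1$};
\node[v] (B) at (-30:2.3) {$v_2$};
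\node[v] (C) at (210:2.3) {$v_3$};
\draw (H)--node[l]{$x_1$}(A);
\draw (H)--node[l]{$x_3$}(B);
\draw (H)--node[l]{$x_5$}(C);
\draw (A)--node[right]{$-1/x_2$}(B);
\draw (B)--node[below]{$-1/x_4$}(C);
\draw (C)--node[left]{$-1/x_6$}(A);
\end{scope}
\end{tikzpicture}
\caption{The graphs of $[x,y,z,w]_0$ and $[x_1,\dots,x_6]_0$}\label{fig:wheels}
\end{center}
\end{figure}

For $j=2$ the rim edges are parallel in $S^2$, and form the tangle $(-1/y)+(-1/w)$. Moving integer twists from one summand to the other proves \eqref{eq:shift}. The two spokes form a tangle whose quarter-turn is $(-1/x)+(-1/z)$. When one of these summands is an integer, the spokes may therefore be replaced by a single edge labelled $1/A$. This leaves three parallel edges, and proves \eqref{eq:close}.

For $j=3$ the wheel is a tetrahedron. The reflection that exchanges $h$ and $v_1$ gives
\[
[x_1,x_2,x_3,x_4,x_5,x_6]_0=\big[x_1,-\tfrac1{x_3},-\tfrac1{x_2},x_4,-\tfrac1{x_6},-\tfrac1{x_5}\big]_0 .
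\]
Applying this between two uses of \eqref{eq:blow}, we obtain \eqref{eq:five}:
\begin{align*}
[c,d,e,a,b]_{-1}&=[c-1,-1,d-1,e,a,b]_0\\
&=\big[c-1,\tfrac1{1-d},1,e,-\tfrac1b,-\tfrac1a\big]_0\\
&=\big[c-1,\tfrac d{1-d},e-1,-\tfrac1b,-\tfrac1a\big]_1.\qedhere
\end{align*}
\end{proof}

The following crossing change is common to all three theorems.

\begin{lemma}\label{lem:key}
For rational numbers $x\ne0$, $y\ne-1$ and $z$,
\[
\big[\tfrac1x,\tfrac{2y+1}{y+1},z,-2\big]_0\ \cc\ \big[2-x,\tfrac32,-2,y,z\big]_{-1}.
\]
\end{lemma}

\begin{proof}
We have
\begin{align*}
\big[-2,\tfrac1x,\tfrac{2y+1}{y+1},z\big]_0
&=\big[2,\tfrac1x+1,\tfrac{2y+1}{y+1},z+1\big]_{-2}&&\text{by \eqref{eq:two}}\\
&=\big[2,\tfrac1x,-1,\tfrac y{y+1},z+1\big]_{-1}&&\text{by \eqref{eq:blow}}\\
&=\big[-x,-\tfrac12,-2,y,z\big]_1&&\text{by \eqref{eq:five}}\\
&\cc\big[2-x,\tfrac32,-2,y,z\big]_{-1}&&\text{by \eqref{eq:change}.}\qedhere
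\end{align*}
\end{proof}

\section{Proofs of the Theorems}\label{sec:proofs}

We first deal with the summands. Write $C(a_1,\dots,a_n)$ for the closure of the rational tangle with continued fraction $a_1+1/(a_2+\dots+1/a_n)$. Up to mirror image, the six knots are the following \cite{conway}.
\[
\begin{array}{c|l|l|r}
\text{knot}&\text{two-bridge form}&(c_1,\dots,c_{2g})&\sigma\\ \hline
3_1&C(1,2)=N(3/2)&(2,2)&2\\
4_1&C(2,2)=N(5/2)&&\\
5_1&C(1,4)=N(5/4)&(2,2,2,2)&4\\
8_2&C(2,1,5)=N(17/6)&(2,-2,-2,-2,-2,-2)&-4\\
9_{10}&C(3,3,3)=N(33/10)&&\\
10_6&C(2,3,5)=N(37/16)&(2,-4,-2,-2,-2,-2)&-4
\end{array}
\]
For the four knots whose signatures we need, the third column expands the fraction as $c_1-1/(c_2-\dots-1/c_{2g})$ with all $c_i$ even. The knot then bounds a linear plumbing of twisted annuli \cite[Chapter~12]{bz}. Its symmetrized Seifert matrix is tridiagonal, with diagonal entries $c_i$ and adjacent entries $\pm1$, up to an overall sign convention. Hence $\sigma=\sum\operatorname{sign}(c_i)$, which gives the last column.

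Altering one $a_i$ by $2$ is a crossing change. So
\begin{gather*}
C(1,2)\cc C(-1,2)=N(-\tfrac12),\qquad C(2,2)\cc C(0,2)=N(\tfrac12),\\
C(1,4)\cc C(1,2),\\
C(2,3,5)\cc C(2,1,5)\cc C(2,-1,5)=N(\tfrac34),\\
C(3,3,3)\cc C(3,1,3)\cc C(3,-1,3)=N(\tfrac32).
\end{gather*}
The knots $N(\pm\frac12)$ are trivial, and $N(\frac34)$ and $N(\frac32)$ are trefoils. This gives all of the upper bounds claimed for the summands. For the lower bounds, $3_1$ and $4_1$ are nontrivial. Murasugi's inequality $u(K)\ge|\sigma(K)|/2$ \cite{murasugi} shows that $5_1$, $8_2$ and $10_6$ need at least two changes, and Owens \cite{owens} proved that $9_{10}$ needs three.

It remains to unknot the three sums. Two-bridge knots are invertible, so orientations play no role, and mirroring an entire sum does not affect $u$. In each calculation an underline marks where the next move takes place, when that move is local.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
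Since $4_1$ is amphichiral, one mirroring suffices. We use Lemma~\ref{lem:key} from right to left, with $(x,y,z)=(3,2,-\frac3{10})$:
\begin{align*}
N(-\tfrac{33}{10})\#N(\tfrac52)
&=[-\tfrac3{10},\tfrac52,-3,\ul{0}]_0&&\text{by \eqref{eq:sum}}\\
&\cc[-\tfrac3{10},\tfrac52,-3,\ul{-2}]_0\\
&=[\ul{\tfrac7{10},\tfrac52},-2,2]_{-2}&&\text{by \eqref{eq:two}}\\
&=[-\tfrac3{10},-1,\tfrac32,-2,2]_{-1}&&\text{by \eqref{eq:blow}}\\
&\cc[\tfrac13,\ul{\tfrac53},-\tfrac3{10},-2]_0&&\text{by Lemma~\ref{lem:key}}\\
&\cc[\tfrac13,-\tfrac13,-\tfrac3{10},-2]_0\\
&=N(-3+3+\tfrac12)&&\text{by \eqref{eq:close}.}
\end{align*}
The last knot is $N(\frac12)$, the unknot, and we made three crossing changes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
By the table, the sums with signature $0$ are $N(\frac{17}6)\#N(\frac54)$ and its mirror image. We use Lemma~\ref{lem:key} with $(x,y,z)=(\frac65,\frac13,2)$:
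\begin{align*}
N(\tfrac{17}6)\#N(\tfrac54)
&=[\tfrac56,\tfrac54,2,\ul{0}]_0&&\text{by \eqref{eq:sum}}\\
&\cc[\tfrac56,\tfrac54,2,-2]_0\\
&\cc[\tfrac45,\tfrac32,-2,\tfrac13,\ul{2}]_{-1}&&\text{by Lemma~\ref{lem:key}}\\
&=[-\tfrac15,\tfrac32,-2,-\tfrac23,-2]_1&&\text{by \eqref{eq:two}}\\
&=[-\tfrac23,5,\ul{-1},-2,-1]_{-1}&&\text{by \eqref{eq:five}, right to left}\\
&=[\ul{-\tfrac23,6},-1,-1]_{-2}&&\text{by \eqref{eq:blow}}\\
&\cc[-\tfrac83,4,-1,-1]_0&&\text{by \eqref{eq:change}}\\
&=N(-\tfrac8{11}-\tfrac14+1)&&\text{by \eqref{eq:close}.}
\end{align*}
The last knot is $N(\frac3{11}-\frac14)$. It has determinant $12-11=1$, so it is the unknot.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By the table, the sums with $|\sigma|=2$ are $N(\frac{37}{16})\#N(\frac32)$ and its mirror image. We use Lemma~\ref{lem:key} with $(x,y,z)=(\frac{11}5,1,\frac23)$:
\begin{align*}
N(\tfrac{37}{16})\#N(\tfrac32)
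&=[\tfrac5{16},\tfrac32,2,\ul{0}]_0&&\text{by \eqref{eq:sum}}\\
&\cc[\ul{\tfrac5{16}},\tfrac32,\ul{2},-2]_0\\
&=[\tfrac5{11},\tfrac32,\tfrac23,-2]_0&&\text{by \eqref{eq:shift}}\\
&\cc[-\tfrac15,\tfrac32,-2,\ul{1},\tfrac23]_{-1}&&\text{by Lemma~\ref{lem:key}}\\
&=[-\tfrac15,\ul{\tfrac32},-3,\ul{-\tfrac13}]_0&&\text{by \eqref{eq:blow}}\\
&=[-\tfrac15,\ul{-\tfrac34},-3,-1]_0&&\text{by \eqref{eq:shift}}\\
&\cc[-\tfrac15,\tfrac54,-3,-1]_0\\
&=N(-\tfrac3{16}-\tfrac45+1)&&\text{by \eqref{eq:close}.}
\end{align*}
The last knot is $N(\frac15-\frac3{16})$. It has determinant $16-15=1$, so it is the unknot.
\end{proof}

\section{Further examples, via a free parameter}\label{sec:further}

In the first and third calculations, the value of one entry matters only in the last line. This gives infinite families with no further work.

\begin{proposition}\label{prop:families}
Let $r$ and $s$ be positive integers.
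\begin{enumerate}
\item[(a)] If $|7r-23s|=1$, then $u\big(C(3,\frac rs)\#4_1\big)\le3$.
\item[(b)] If $|3r-14s|=1$, then $u\big(C(2,3,\frac rs)\#N(\frac32)\big)\le3$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), repeat the proof of Theorem~\ref{thm:four} with $z=-\frac sr$ in place of $-\frac3{10}$. It starts from the mirror image of the stated sum, and three crossing changes lead to
\[
[-\tfrac13,-\tfrac sr,-2,\tfrac13]_0=N(\tfrac rs-\tfrac{23}7).
\]
For (b), put $x=2+\frac sr$ and repeat the proof of Theorem~\ref{thm:three}, starting from $[\frac1{x+1},\frac32,2,0]_0$. Three crossing changes lead to
\[
[\tfrac54,-3,-1,-\tfrac sr]_0=N(\tfrac rs-\tfrac{14}3).
\]
In each case the equality is \eqref{eq:close}, and the hypothesis says that the determinant is $1$.
\end{proof}

Families of this kind were first found in \cite{dkt1,dkt2}. In (a), the choice $\frac rs=\frac{23k+10}{7k+3}$ gives the knots $N(\frac{76k+33}{23k+10})$, beginning with $9_{10}$; compare the two-bridge family of \cite{dkt1}. In (b), the choice $\frac rs=\frac{14m+5}{3m+1}$ with $m\ge1$ gives $C(2,3,4,1,2,m)$, which up to mirror image is the knot $P_m$ of \cite{dkt2}. It is shown there that $u(P_m)=3$ for $m=2$, $m=4$ and $m\ge6$. So the crossing changes that give the trefoil a symbiont can also be checked by hand. Our argument says nothing about whether $u(10_6)$ is $2$ or $3$.

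\begin{thebibliography}{99}

\bibitem{baker} K.~L. Baker, \emph{Surgery descriptions and volumes of Berge knots II: Descriptions on the minimally twisted five chain link}, arXiv:math/0509055.

\bibitem{bh25} M. Brittenham and S. Hermiller, \emph{Unknotting number is not additive under connected sum}, arXiv:2506.24088.

\bibitem{bh26} M. Brittenham and S. Hermiller, \emph{Unknotting number and connected sums: The knots $4_1$ and $5_1$}, arXiv:2601.18757.

\bibitem{bz} G. Burde, H. Zieschang and M. Heusener, \emph{Knots}, 3rd ed., De Gruyter, 2014.

\bibitem{conway} J.~H. Conway, \emph{An enumeration of knots and links, and some of their algebraic properties}, in Computational Problems in Abstract Algebra, Pergamon, 1970, 329--358.

\bibitem{dhjm} Y. Dai, O. Hayman, A. Juh\'asz and L. Morellato, \emph{Computations of the slice genus and the unknotting number of links via machine learning}, arXiv:2610.10206.

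\bibitem{dkt1} A. Dranowski, Y. Kabkov and D. Tubbenhauer, \emph{RL unknotter, hard unknots and unknotting number}, arXiv:2603.07955.

\bibitem{dkt2} A. Dranowski, Y. Kabkov and D. Tubbenhauer, \emph{Unknotting number is strictly subadditive for the trefoil}, arXiv:2611.29233.

\bibitem{es} C. Ernst and D.~W. Sumners, \emph{A calculus for rational tangles: applications to DNA recombination}, Math. Proc. Cambridge Philos. Soc. \textbf{108} (1990), 489--515.

\bibitem{gk} J.~R. Goldman and L.~H. Kauffman, \emph{Knots, tangles, and electrical networks}, Adv. in Appl. Math. \textbf{14} (1993), 267--306.

\bibitem{kl} L.~H. Kauffman and S. Lambropoulou, \emph{On the classification of rational tangles}, Adv. in Appl. Math. \textbf{33} (2004), 199--237.

\bibitem{mpr} B. Martelli, C. Petronio and F. Roukema, \emph{Exceptional Dehn surgery on the minimally twisted five-chain link}, arXiv:1109.0903.

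\bibitem{murasugi} K. Murasugi, \emph{On a certain numerical invariant of link types}, Trans. Amer. Math. Soc. \textbf{117} (1965), 387--422.

\bibitem{owens} B. Owens, \emph{Unknotting information from Heegaard Floer homology}, Adv. Math. \textbf{217} (2008), 2353--2376.

\bibitem{wz} C. Wang and Y. Zhang, \emph{A remark on the counterexample to the unknotting number conjecture}, arXiv:2507.14265.

\bibitem{wendt} H. Wendt, \emph{Die gordische Aufl\"osung von Knoten}, Math. Z. \textbf{42} (1937), 680--696.

\end{thebibliography}

\end{document}
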